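\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Hyperlinear approximations to amenable groups are tiled by a single F{\o}lner set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the effective theorem of Burton, Chaudkhari, Juschenko and Muliarchyk that every sufficiently accurate hyperlinear approximation to an amenable group is close to a sofic one. The proof is a single Gram--Schmidt recursion, controlled by a lower bound on one Gram matrix. It uses one F{\o}lner set, gives polynomial bounds, and applies to groups with torsion. As a corollary, we obtain an effective uniqueness statement for hyperlinear approximations.
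\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hyperlinear and sofic approximations}

A countable group can be modelled on a finite scale by permutations or by unitary matrices. The first choice leads to Gromov's sofic groups \cite{Gromov}, and the second to the hyperlinear groups associated with Connes' embedding problem; see \cite{Pestov} for a survey. Permutation models always give unitary models, while the recent preprint \cite{BJ} announces a hyperlinear group which is not sofic. This article concerns amenable groups, where every accurate unitary model is close to a permutation model.

We use the definitions of \cite{BCJM}. Hilbert spaces are complex and finite dimensional, $\tr$ is the unnormalized trace, and $\|x\|_\HS^2=\tr(x^*x)$. Let $F$ be a finite subset of a countable group $G$ and let $\epsilon>0$.

\begin{definition}
A map $\sigma:G\to\Sym(V)$, with $V$ a finite set, is an \textbf{$(F,\epsilon)$-sofic approximation} if the following hold for all $g,h\in F$.
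\begin{itemize}
\item The permutations $\sigma(g)\sigma(h)$ and $\sigma(gh)$ differ at no more than $\epsilon|V|$ points.
\item If $g\neq h$, then $\sigma(g)$ and $\sigma(h)$ agree at no more than $\epsilon|V|$ points.
\end{itemize}
\end{definition}

\begin{definition}
A map $\alpha$ from $G$ to the unitary group $\Un(\cH)$ of a nonzero Hilbert space is an \textbf{$(F,\epsilon)$-hyperlinear approximation} if the following hold for all $g,h\in F$.
\begin{itemize}
\item $\|\alpha(gh)-\alpha(g)\alpha(h)\|_\HS^2\leq\epsilon\dim\cH$.
\item If $g\neq h$, then $|\tr\alpha(h^{-1}g)|\leq\epsilon\dim\cH$.
\end{itemize}
\end{definition}

We identify a permutation of $V$ with the operator on $\ell^2(V)$ that permutes the standard basis $(\mathbf{1}_v)_{v\in V}$ accordingly. A map $\beta:G\to\Un(\cH)$ is \textbf{induced from} $\sigma$ if $\beta(g)=U\sigma(g)U^*$ for all $g\in G$ and some unitary $U:\ell^2(V)\to\cH$.

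\subsection{Statement and discussion of the theorem}

We prove the following explicit form of \cite[Theorem 1.1]{BCJM}. The restriction $\epsilon\leq1$ loses no generality.

\begin{theorem}\label{thm.main}
Let $G$ be a countable amenable group, let $E\subseteq G$ be finite and let $0<\epsilon\leq1$. Choose $F$ and $\delta$ in two steps.
\begin{enumerate}
\item Put $\eta=(\epsilon/20)^5$. Take a nonempty finite set $S$ with $E\subseteq S\subseteq G$ and $|gS\setminus S|\leq\eta|S|/5$ for all $g\in E$.
\item Put $D=\lceil18|S|^2/\eta^2\rceil$ and $\delta=D^{-8}$. Take a finite symmetric set $F$ with $S\cup\{e\}\subseteq F\subseteq G$ and $|F|\geq\min(D^2,|G|)$.
\end{enumerate}
Then for every $(F,\delta)$-hyperlinear approximation $\alpha:G\to\Un(\cH)$ there is a hyperlinear approximation $\beta:G\to\Un(\cH)$, induced from an $(E,\epsilon)$-sofic approximation $\sigma$, such that
\[
\|\alpha(g)-\beta(g)\|_\HS^2\leq\epsilon\dim\cH\qquad(g\in E).
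\]
Moreover, one $\sigma$ serves for all $\alpha$ of a given dimension.
\end{theorem}

The set $S$ exists because $G$ has an increasing F{\o}lner sequence which exhausts it. No other use is made of amenability.

The theorem in \cite{BCJM} includes three effectivity clauses. The pair $(F,\delta)$ should come from $(E,\epsilon)$ by a recursion that returns a F{\o}lner set and a constant at each step. The number of steps should depend explicitly on $\epsilon$ alone. Finally, the new constant and the required invariance should be effective in the previous constant and the size of the previous set, uniformly over torsion-free groups. Here the recursion is
\[
(E,\epsilon)\longmapsto(S,\eta)\longmapsto(F,\delta).
\]
It always has two steps, and its formulas are the same for all groups, with or without torsion. The second step requires only size, not invariance. Since enlarging $F$ strengthens the hypothesis on $\alpha$, we may replace $F$ by any F{\o}lner set containing it. Thus all three clauses hold.

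Without effectivity, the result follows from Connes' theorem that injectivity implies hyperfiniteness \cite{Connes}, as explained in \cite{BCJM}. Shorter proofs of Connes' theorem are due to Haagerup \cite{Haagerup} and Popa \cite{Popa}. We use none of these results, and no lemma from \cite{BCJM}. The only external input beyond textbook material is Kazhdan's stability theorem, which is needed solely when $G$ is finite and $\dim\cH<D$.

\subsection{An application to uniqueness}

Elek and Szab\'o \cite{ES} showed that sofic approximations to an amenable group are unique up to approximate conjugacy. The last sentence of Theorem \ref{thm.main} and the triangle inequality give an effective unitary counterpart.

\begin{corollary}
With $F$ and $\delta$ as in Theorem \ref{thm.main}, let $\alpha_1,\alpha_2:G\to\Un(\cH)$ be $(F,\delta)$-hyperlinear approximations. Then there is $U\in\Un(\cH)$ such that $\|\alpha_1(g)-U\alpha_2(g)U^*\|_\HS^2\leq4\epsilon\dim\cH$ for all $g\in E$.
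\end{corollary}

\subsection{Outline of the proof}

From now on we write $d=\dim\cH$ and $\tau=\tr/d$. For an operator $x$ from any Hilbert space into $\cH$ we put $\|x\|_2^2=\|x\|_\HS^2/d$. The theorem reduces to the following statement, in which no group appears.

\begin{lemma}[Main lemma]\label{lem.main}
Let $0<\kappa\leq1/4$ and $\eta=\kappa^5$. Let $S$ and $E$ be finite sets with $n=|S|\geq1$ and $|E|\leq n$, and suppose $d\geq18n^2/\eta^2$. Let $(u_s)_{s\in S}$ and $(a_g)_{g\in E}$ be unitaries on $\cH$, and let $(\pi_g)_{g\in E}$ be permutations of $S$. Assume the following.
\begin{description}
\item[(a)] The matrix $[\tau(u_s^*u_t)]_{s,t\in S}$ is at least $(1-\kappa)I$.
\item[(b)] For all $g\in E$ we have $\frac1n\sum_{s\in S}\|a_gu_s-u_{\pi_g(s)}\|_2^2\leq\eta$.
\end{description}
Then there are an integer $k\geq(1-4\kappa)d/n$, depending only on $n$, $d$ and $\kappa$, and an isometry $W:\ell^2(S)^{\oplus k}\to\cH$ such that
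\[
\|a_gW-W\pi_g^{\oplus k}\|_2^2\leq\kappa\qquad(g\in E).
\]
\end{lemma}

We build $W$ one copy of $\ell^2(S)$ at a time. If $p$ projects onto the part of $\cH$ not yet covered, we choose a typical vector $\xi$ and orthonormalize the vectors $pu_s\xi$. This is a stable operation as long as
\begin{equation}\label{eq.idea}
[\tau(u_s^*pu_t)]_{s,t\in S}\geq mI
\end{equation}
with $m$ bounded away from zero. The main observation is that a step lowers $m$ by only about $n/d$, which is also the proportion of $\cH$ that it covers. The recursion therefore continues until almost all of $\cH$ is covered.

The idea of adjoining orthonormalized orbits of random vectors comes from \cite{BCJM}. There it is controlled by equidistribution of localized spectral measures and by concentration of measure, and it is stopped after covering a small proportion of $\cH$. The approximation is then repaired on the complement, and a second recursion runs through a hierarchy of F{\o}lner sets, in the manner of Ornstein and Weiss \cite{OW}. Keeping track of \eqref{eq.idea} makes the spectral measures, the repair and the second recursion unnecessary, and a variance computation replaces concentration of measure.

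A single tile also suffices in Bachner's linear monotiling \cite{Bachner}, which treats the rank metric for amenable algebras without zero divisors. In that setting one needs only linear independence modulo the part already covered, and \eqref{eq.idea} can be viewed as a metric version of this condition. Maintaining a moving bound on a least eigenvalue is reminiscent of the barrier method of \cite{BSS}.

The rest of the article has two parts.
\begin{itemize}
\item Section \ref{sec.linalg} proves two standard facts about matrices.
\item Section \ref{sec.main} proves Lemma \ref{lem.main} and deduces Theorem \ref{thm.main}.
\end{itemize}

\section{Linear algebraic estimates}\label{sec.linalg}

\subsection{Traces and matrix coefficients}

The first fact is the variance bound for a random trace estimator, as in \cite{Hutchinson}. Inner products are linear in the first variable.

\begin{proposition}\label{prop.vector}
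For any operators $y_1,\ldots,y_L$ on $\cH$ there is a unit vector $\xi\in\cH$ such that
\[
\sum_{\ell=1}^L|\langle y_\ell\xi,\xi\rangle-\tau(y_\ell)|^2\leq\frac1d\sum_{\ell=1}^L\|y_\ell\|_\op^2.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.vector}]
Identify $\cH$ with $\mathbb{C}^d$ and let $\xi=d^{-1/2}(z_1,\ldots,z_d)$, where the $z_i$ are independent and uniform on the unit circle. For any matrix $y$ we have
\[
\langle y\xi,\xi\rangle-\tau(y)=\frac1d\sum_{i\neq j}y_{ij}\overline{z_i}z_j.
\]
The random variables $\overline{z_i}z_j$ with $i\neq j$ are orthonormal, so this expression has mean square at most $\|y\|_\HS^2/d^2\leq\|y\|_\op^2/d$. The required inequality thus holds on average, and hence for some $\xi$.
\end{proof}

\subsection{Orthonormalization bound}

The second fact says that orthonormalization preserves approximate intertwining. It is a case of the standard perturbation theory of the polar factor, for which see \cite{Li}.

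\begin{proposition}\label{prop.polar}
Let $c:\cK\to\cH$ satisfy $c^*c\geq\mu I$ with $\mu>0$, and let $w$ be the isometry $c(c^*c)^{-1/2}$. Then for all $a\in\Un(\cH)$ and $b\in\Un(\cK)$ we have
\[
\|aw-wb\|_2^2\leq\mu^{-1}\|ac-cb\|_2^2.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.polar}]
Put $w_1=aw$, $w_2=wb$, $r_1=(c^*c)^{1/2}$ and $r_2=b^*r_1b$. Then $ac-cb=w_1r_1-w_2r_2$ and $r_1,r_2\geq\sqrt\mu\,I$. Let $z=w_1-w_2$. Since $w_1$ and $w_2$ are isometries, $z^*w_1$ and $-z^*w_2$ both have self-adjoint part $z^*z/2$. Hence
\[
\operatorname{Re}\tr\bigl(z^*(ac-cb)\bigr)=\tfrac12\tr\bigl(z^*z(r_1+r_2)\bigr)\geq\sqrt\mu\,\|z\|_\HS^2.
\]
By Cauchy--Schwarz, the left side is at most $\|z\|_\HS\|ac-cb\|_\HS$.
\end{proof}

\section{Main recursion}\label{sec.main}

\subsection{Proof of Lemma \ref{lem.main}}

\begin{proof}[Proof of Lemma \ref{lem.main}]
For an operator $y$ on $\cH$, let $M(y)=[\tau(u_s^*yu_t)]_{s,t\in S}$. The linear map $M$ preserves order, because the quadratic form of $M(y)$ at $\zeta\in\ell^2(S)$ equals $\tau(v^*yv)$ with $v=\sum_s\zeta_su_s$. Put
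\[
m_j=1-\kappa-(1+\kappa)\frac{jn}{d},
\]
and let $k$ be the largest integer with $m_k\geq\kappa$. From $m_{k+1}<\kappa$ we get $(k+1)n/d>(1-2\kappa)/(1+\kappa)\geq1-3\kappa$. As $n/d\leq\kappa$, this gives $kn/d\geq1-4\kappa$.

For $j=0,\ldots,k$ we construct an isometry $W_j:\ell^2(S)^{\oplus j}\to\cH$ such that
\begin{align}
M(I-W_jW_j^*)&\geq m_jI,\label{eq.gram}\\
\|a_gW_j-W_j\pi_g^{\oplus j}\|_2^2+\eta&\leq\eta/m_j^4\qquad(g\in E).\label{eq.defect}
\end{align}
Then $W=W_k$ proves the lemma, since $\eta/m_k^4\leq\kappa$.

For $j=0$ we take the zero map. Then \eqref{eq.gram} is Hypothesis (a), and \eqref{eq.defect} holds because $m_0\leq1$. Suppose now that $W_j$ has been constructed and $j<k$. Write
\[
p=I-W_jW_j^*,\qquad \mu=m_j-\eta>0,\qquad \theta=\frac{n}{d\mu}.
\]
Since $(2+\kappa)\eta\leq\kappa^2\leq\kappa m_j$, we have $m_j+\eta\leq(1+\kappa)\mu$. Multiplying by $\theta$ gives $\theta(m_j+\eta)\leq m_j-m_{j+1}$, so
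\begin{equation}\label{eq.step}
0<m_{j+1}\leq(1-\theta)m_j-\theta\eta.
\end{equation}
In particular, $\theta<1$.

\medskip
\noindent\textbf{The new block.}
Given a unit vector $\xi$, define $c:\ell^2(S)\to\cH$ by $c\mathbf{1}_s=pu_s\xi$. Also put $x_{g,s}=a_gpu_s-pu_{\pi_g(s)}$. We consider three families of operators $y$, indexed by $s,t\in S$ in the first two rows below and by $g\in E$ in the third.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
y&\langle y\xi,\xi\rangle&\tau(y)\\\hline
u_s^*pu_t&(c^*c)_{s,t}&M(p)_{s,t}\\
\frac1n\sum_{r\in S}u_r^*pu_tu_s^*pu_r&\frac dnM(cc^*)_{s,t}&M(p)_{s,t}\\
\frac1n\sum_{s\in S}x_{g,s}^*x_{g,s}&\frac dn\|a_gc-c\pi_g\|_2^2&\frac1n\sum_{s\in S}\|x_{g,s}\|_2^2
\end{array}
\]
The first row is immediate. The second uses the identities $\tr(u_s^*cc^*u_t)=\tr(c^*u_tu_s^*c)$ and $\tau(u_r^*pu_tu_s^*pu_r)=\tau(u_s^*pu_t)$. The third uses $(a_gc-c\pi_g)\mathbf{1}_s=x_{g,s}\xi$.

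The operators in the first two rows have norm at most $1$, and those in the third have norm at most $4$. Their squared norms therefore sum to at most $2n^2+16n\leq\eta^2d$. By Proposition \ref{prop.vector}, we can fix $\xi$ so that the squared differences between the last two columns sum to at most $\eta^2$. The operator norm of a matrix is at most its Hilbert--Schmidt norm, so we obtain
\begin{align}
c^*c&\geq M(p)-\eta I\geq\mu I,\label{eq.one}\\
M(cc^*)&\leq\frac nd\bigl(M(p)+\eta I\bigr),\label{eq.two}\\
\|a_gc-c\pi_g\|_2^2&\leq\frac nd\Bigl(\eta+\frac1n\sum_{s\in S}\|x_{g,s}\|_2^2\Bigr)\qquad(g\in E).\label{eq.three}
\end{align}
By \eqref{eq.one} we may form the isometry $w=c(c^*c)^{-1/2}$. Its range lies in $p\cH$, so the block row $W_{j+1}=(W_j\ \ w)$ is an isometry.

\medskip
\noindent\textbf{Verification of \eqref{eq.gram}.}
From \eqref{eq.one} we have $ww^*=c(c^*c)^{-1}c^*\leq\mu^{-1}cc^*$. Using in turn \eqref{eq.two}, the inductive hypothesis with $\theta<1$, and \eqref{eq.step}, we find
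\[
M(p-ww^*)\geq(1-\theta)M(p)-\theta\eta I\geq\bigl((1-\theta)m_j-\theta\eta\bigr)I\geq m_{j+1}I.
\]
This is \eqref{eq.gram} for $j+1$.

\medskip
\noindent\textbf{Verification of \eqref{eq.defect}.}
Fix $g\in E$ and write $\Delta_i=\|a_gW_i-W_i\pi_g^{\oplus i}\|_2^2$. The projections $q=W_jW_j^*$ and $q'=a_gqa_g^*$ have the same trace, and $pW_j=0$. Hence
\[
\|a_gp-pa_g\|_2^2=\|q'-q\|_2^2=2\tau(pq')=2\|pa_gW_j\|_2^2\leq2\Delta_j.
\]
Since $x_{g,s}=(a_gp-pa_g)u_s+p(a_gu_s-u_{\pi_g(s)})$, this and Hypothesis (b) give
\[
\frac1n\sum_{s\in S}\|x_{g,s}\|_2^2\leq4\Delta_j+2\eta.
\]
Proposition \ref{prop.polar} and \eqref{eq.three} now show that
\[
\Delta_{j+1}-\Delta_j=\|a_gw-w\pi_g\|_2^2\leq\theta(4\Delta_j+3\eta).
\]
Therefore
\[
\Delta_{j+1}+\eta\leq(1+4\theta)(\Delta_j+\eta)\leq\frac{\eta}{(1-\theta)^4m_j^4}\leq\frac{\eta}{m_{j+1}^4},
\]
where the second inequality uses the inductive hypothesis and $1+4\theta\leq(1-\theta)^{-4}$, and the third uses \eqref{eq.step}. This is \eqref{eq.defect} for $j+1$, and the induction is complete.
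\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

For finite groups in small dimension we will use the following classical result, in the form recorded in the introduction of \cite{DOT}.

\begin{theorem}[Kazhdan \cite{Kazhdan}]\label{thm.kazhdan}
Let $G$ be a finite group and let $0<\gamma<1/200$. If $\alpha:G\to\Un(\cH)$ satisfies $\|\alpha(gh)-\alpha(g)\alpha(h)\|_\op<\gamma$ for all $g,h\in G$, then there is a representation $\rho:G\to\Un(\cH)$ with $\|\alpha(g)-\rho(g)\|_\op<2\gamma$ for all $g\in G$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $\kappa=\epsilon/20$ and $n=|S|$, so that $\eta=\kappa^5$. Let $s,t\in F$. Approximate multiplicativity for the pairs $(e,e)$, $(s^{-1},s)$ and $(s^{-1},t)$ gives successively
\begin{gather*}
\|\alpha(e)-I\|_2\leq\sqrt\delta,\qquad\|\alpha(s^{-1})-\alpha(s)^*\|_2\leq2\sqrt\delta,\\
\|\alpha(s^{-1}t)-\alpha(s)^*\alpha(t)\|_2\leq3\sqrt\delta.
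\end{gather*}
Thus $|\tau(\alpha(s)^*\alpha(t))|\leq3\sqrt\delta+\delta\leq4D^{-4}$ when $s\neq t$. It follows that for every $T\subseteq F$ with $|T|\leq D^2$ we have
\begin{equation}\label{eq.orth}
[\tau(\alpha(s)^*\alpha(t))]_{s,t\in T}\geq(1-4D^{-2})I\geq(1-\kappa)I.
\end{equation}

\medskip
\noindent\textbf{The case $d\geq D$.}
For each $g\in G$, choose a permutation $\pi_g$ of $S$ such that $\pi_g(s)=gs$ whenever $gs\in S$. We apply Lemma \ref{lem.main} with $u_s=\alpha(s)$ and $a_g=\alpha(g)$. Hypothesis (a) is \eqref{eq.orth} with $T=S$. In Hypothesis (b), a summand is at most $\delta$ if $gs\in S$ and at most $4$ otherwise, so the average is at most $\delta+4\eta/5\leq\eta$. Let $k$ and $W$ be given by the lemma.

Let $V$ be the disjoint union of $k$ copies of $S$ and a set $V_0$ of size $d-kn\leq4\kappa d$. Let $\sigma(g)$ act by $\pi_g$ on each copy of $S$ and trivially on $V_0$. This map depends on $\alpha$ only through $d$. Extend $W$ to a unitary $U:\ell^2(V)\to\cH$ and put $\beta(g)=U\sigma(g)U^*$. For $g\in E$ we have
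\[
\|\alpha(g)-\beta(g)\|_2^2=\|\alpha(g)U-U\sigma(g)\|_2^2\leq\kappa+\frac{4|V_0|}{d}\leq17\kappa\leq\epsilon.
\]

It remains to check the quality of $\sigma$. Given $g,h\in E$, each of the following holds for all but at most $2\eta n/5$ points $s\in S$.
\begin{itemize}
\item Both $hs$ and $ghs$ lie in $S$. Then $\pi_g\pi_h(s)=\pi_{gh}(s)$.
\item Both $gs$ and $hs$ lie in $S$. Then $\pi_g(s)\neq\pi_h(s)$ if $g\neq h$.
\item The element $gs$ lies in $hS$. Then $\pi_{h^{-1}g}(s)\neq s$ if $g\neq h$.
\end{itemize}
Counting $V_0$ as exceptional, each conclusion fails for $\sigma$ on at most $(2\eta/5+4\kappa)d\leq\epsilon d/4$ points. By the first two, $\sigma$ is an $(E,\epsilon)$-sofic approximation. By the first and third, $\beta$ is an $(E,\epsilon)$-hyperlinear approximation.

\medskip
\noindent\textbf{The case $d<D$.}
If $|F|\geq D^2$, then \eqref{eq.orth} would give $D^2$ linearly independent operators on $\cH$, which is impossible. So $F=G$ is a finite group of order less than $D^2$. Since $\sqrt{\delta d}<D^{-7/2}$, Theorem \ref{thm.kazhdan} gives a representation $\rho$ with $\|\alpha(g)-\rho(g)\|_\op<2D^{-7/2}$ for all $g$. For $g\neq e$ we then have
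\[
|\tr\rho(g)|\leq\delta d+2dD^{-7/2}\leq3D^{-5/2}.
\]
Let $\chi$ be an irreducible character of $G$, with multiplicity $\ell_\chi$ in $\rho$. By Cauchy--Schwarz and the orthogonality relations, $\sum_g|\chi(g)|\leq|G|$. Hence
\[
\bigl||G|\ell_\chi-d\chi(e)\bigr|=\Bigl|\sum_{g\neq e}\tr\rho(g)\,\overline{\chi(g)}\Bigr|\leq3D^{-5/2}|G|<1.
\]
The left side is an integer, so $\ell_\chi=d\chi(e)/|G|$ for every $\chi$. The trivial character shows that $d/|G|$ is an integer, and so $\rho$ is a sum of $d/|G|$ copies of the regular representation. It is therefore induced from the free action of $G$ on $d/|G|$ copies of itself. Since $4D^{-7}\leq\epsilon$, we may take $\beta=\rho$.
\end{proof}

\end{document}
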